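\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\DB}{\mathcal{D}_B}
\newcommand{\tpi}{2\pi\sqrt{-1}\,}

\title{A short proof of the $C^*$-algebraic characterization of\\
strongly continuous orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

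\begin{abstract}
A theorem of K.~Matsumoto says that strongly continuous orbit equivalence of
one-sided topological Markov shifts is the same as diagonal-preserving cocycle
conjugacy of the gauge actions on their Cuntz--Krieger algebras.
We give a short proof in which the orbit equations are read off from one norm
approximation of one operator.
It needs no normalizers, full groups, groupoids or K-theory, and it does not use
the reconstruction theorem for continuous orbit equivalence.
The matrices need not be irreducible.
Conjugacy of the two-sided shifts follows in a few lines.
\end{abstract}

\section{Introduction}

Consider a $\{0,1\}$-matrix $A=[A(i,j)]_{i,j=1}^N$ without zero rows or columns.
Its one-sided topological Markov shift is the compact space
\[
X_A=\{(x_n)_{n\in\N}\in\{1,\dots,N\}^{\N}\mid A(x_n,x_{n+1})=1\text{ for every }n\}
\]
together with the map $\sigma_A$ that deletes the first symbol.
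Sequences indexed by $\Z$ give the two-sided shift $(\bar X_A,\bar\sigma_A)$.
All matrices in this paper are of this kind and satisfy condition (I) of
Cuntz and Krieger \cite{CK}, which means that $X_A$ is a Cantor set.
We write $\OA$ for the Cuntz--Krieger algebra, $\DA\cong C(X_A)$ for its diagonal
subalgebra, and $\rho^A$ for the gauge action of $\T=\mathbb{R}/\Z$.
A \emph{one-cocycle} for $\rho^A$ is a continuous family $v_t$, $t\in\T$,
of unitaries in $\OA$ with $v_{t+s}=v_t\rho^A_t(v_s)$.

Cuntz and Krieger showed that a conjugacy of one-sided shifts induces an
isomorphism that respects the diagonals and the gauge actions
\cite[Proposition 2.17]{CK}.
Matsumoto introduced weaker relations for which such statements have converses.
A homeomorphism $h:X_A\to X_B$ is a \emph{continuous orbit equivalence}
\cite{MaPacific} if
\begin{align}
\sigma_B^{k_1(x)}(h(\sigma_A(x)))&=\sigma_B^{l_1(x)}(h(x)), && x\in X_A,
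\label{eq:coe1}\\
\sigma_A^{k_2(y)}(h^{-1}(\sigma_B(y)))&=\sigma_A^{l_2(y)}(h^{-1}(y)), && y\in X_B,
\label{eq:coe2}
\end{align}
for some $k_1,l_1\in C(X_A,\Zp)$ and $k_2,l_2\in C(X_B,\Zp)$.
It is a \emph{strongly continuous orbit equivalence} \cite[Section 4]{MaJOT}
if, in addition,
\begin{equation}\label{eq:scoe}
l_1-k_1=1+b_1-b_1\circ\sigma_A,\qquad l_2-k_2=1+b_2-b_2\circ\sigma_B
\end{equation}
for some $b_1\in C(X_A,\Z)$ and $b_2\in C(X_B,\Z)$.
Since constants may be added to $b_1$ and $b_2$, it makes no difference whether
they are required to be nonnegative.
Our aim is a simple proof of the following result, which is
\cite[Theorem 6.7]{MaJOT} when $A$ and $B$ are irreducible.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For matrices $A$ and $B$ as above, \textup{(i)} and \textup{(ii)} are equivalent.
\begin{enumerate}
\item There is a strongly continuous orbit equivalence from $(X_A,\sigma_A)$
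to $(X_B,\sigma_B)$.
\item Some isomorphism $\Phi:\OA\to\OB$ and some one-cocycle $v_t$ for $\rho^B$ satisfy
\begin{equation}\label{eq:cc}
\Phi(\DA)=\DB,\qquad
\Phi\circ\rho^A_t=\Ad(v_t)\circ\rho^B_t\circ\Phi\quad(t\in\T).
\end{equation}
\end{enumerate}
\end{theorem}

The harder implication is (ii) $\Rightarrow$ (i).
The proof in \cite{MaJOT} and the later treatments in \cite[Theorem 3.3]{MaMZ}
and \cite{MaConj} begin with the reconstruction theorem of \cite{MaPacific},
by which every diagonal-preserving isomorphism induces a continuous orbit
equivalence. That theorem rests on the structure of the unitary normalizers of $\DA$
and on topological full groups.
The gauge actions enter afterwards, to compute $l_1-k_1$.
Far more general equivariant results are due to Carlsen--Rout \cite{CR} and
Carlsen--Ruiz--Sims--Tomforde \cite{CRST}.
They also begin with a reconstruction, using extensions of the Weyl groupoid of
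Kumjian \cite{Kumjian} and Renault \cite{Renault}.

We use the gauge actions first, and then no reconstruction theorem is needed.
The algebra $\OA$ is generated by $\DA$ and the operator
$V_A:e_x\mapsto e_{\sigma_A(x)}$ on $\ell^2(X_A)$.
We approximate $\Phi(V_A)$ to within distance less than $1$ by a finite linear
combination of monomials $S_\mu S_\nu^*$, and average a matrix coefficient over $\T$.
This shows that at each point, $h\circ\sigma_A\circ h^{-1}$ replaces a prefix $\nu$
by a prefix $\mu$, where $(\mu,\nu)$ comes from a fixed finite list and
$|\nu|-|\mu|$ is prescribed by the cocycle.
So \eqref{eq:coe1} holds with $k_1$ constant and with $l_1$ given by
\eqref{eq:scoe}, and there is no continuity left to prove.
This step and its converse make up Proposition \ref{prop:key},
which yields both implications of the theorem.
The only nonelementary result we import is the Cuntz--Krieger uniqueness theorem.

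The proof produces $b_1$ and $b_2$ with $b_1+b_2\circ h=0$.
This also shortens the proof of \cite[Theorem 5.5]{MaJOT}.

\begin{theorem}[Theorem \ref{thm:two}]
Strongly continuous orbit equivalent one-sided topological Markov shifts have
topologically conjugate two-sided shifts.
\end{theorem}

Several ingredients come from earlier work.
The representation on $\ell^2(X_A)$, the unitary $e_x\mapsto e_{h(x)}$ and the
cocycles $\exp(\tpi tb)$ are those of \cite{MaPacific,MaJOT}, and our proof of
(i) $\Rightarrow$ (ii) is a condensed form of the one given there.
The closest precedent we know for the approximation step is
\cite[Lemma 4.5 of the arXiv version]{MaPacific}, which treats normalizers lying
in the AF-core. Locating large matrix coefficients by a norm approximation is also
a familiar device in the rigidity theory of Roe algebras (cf.\ \cite{SW}).
What we add is the direct application of such an estimate to $\Phi(V_A)$,
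combined with the average over $\T$.

We end the introduction with notation. We put $\N=\{1,2,\dots\}$ and $\Zp=\N\cup\{0\}$.
The letters $\mu,\nu$ denote admissible words, possibly empty.
The length of $\mu$ is $|\mu|$, the set of sequences beginning with $\mu$ is $U_\mu$,
and $\mu z$ is the concatenation of $\mu$ with a sequence $z$.
The characteristic function of a set $E$ is $\chi_E$, and
$x_{[j,\infty)}=(x_j,x_{j+1},\dots)$.

\section{The diagonal subalgebra}

The uniqueness theorem \cite[Theorem 2.13]{CK} states that, under condition (I),
any two families of nonzero partial isometries satisfying
\begin{equation}\label{eq:CK}
\sum_{j=1}^N S_jS_j^*=1,\qquad S_i^*S_i=\sum_{j=1}^N A(i,j)S_jS_j^*\quad(1\le i\le N)
\end{equation}
generate $C^*$-algebras that are isomorphic by a map matching the generators.
This algebra is $\OA$, and the gauge action is given by $\rho^A_t(S_i)=e^{\tpi t}S_i$.
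We may therefore realize $\OA$ on $\ell^2(X_A)$, with orthonormal basis
$\{e_x\}_{x\in X_A}$, by letting $S_ie_x=e_{ix}$ when $ix\in X_A$ and
$S_ie_x=0$ otherwise.

Put $S_\mu=S_{\mu_1}\cdots S_{\mu_{|\mu|}}$ and $S_\emptyset=1$.
By \eqref{eq:CK}, the monomials $S_\mu S_\nu^*$ span a dense $*$-subalgebra of $\OA$.
Their matrix coefficients are
\begin{equation}\label{eq:coef}
\langle S_\mu S_\nu^*e_x,e_{x'}\rangle=
\begin{cases}
1&\text{if $x=\nu z$ and $x'=\mu z$ for some $z\in X_A$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The algebra $\DA$ is generated by the projections $S_\mu S_\mu^*=\chi_{U_\mu}$.
So it is $C(X_A)$ acting by multiplication, and $\rho^A$ fixes it pointwise.
Because $C(X_A)$ separates points, for $\xi\in\ell^2(X_A)$ and $x\in X_A$ we have
\begin{equation}\label{eq:eigen}
f\xi=f(x)\xi\ \text{ for all }f\in C(X_A)\quad\Longrightarrow\quad\xi\in\C e_x.
\end{equation}
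For $b\in C(X_A,\Z)$, the unitaries $u_t^b=\exp(\tpi tb)\in\DA$ form a
one-cocycle for $\rho^A$.

The two lemmas below are known (\cite[Remark 2.18]{CK} and \cite[Lemma 6.4]{MaJOT}).
We include proofs to keep the argument self-contained.

\begin{lemma}\label{lem:masa}
An element $a\in\OA$ that commutes with $\DA$ lies in $\DA$.
\end{lemma}

\begin{proof}
By \eqref{eq:eigen}, $ae_x=\alpha(x)e_x$ for some function $\alpha$.
Let $Y$ be the set of points that are not eventually periodic.
It has countable complement in the Cantor set $X_A$, so it is dense.
For $x\in Y$, the equality $x=\mu z=\nu z$ forces $\mu=\nu$.
Thus, by \eqref{eq:coef}, for each linear combination $P$ of monomials the function
$x\mapsto\langle Pe_x,e_x\rangle$ agrees on $Y$ with an element of $C(X_A)$.
As $P\to a$, these elements converge uniformly on $Y$, hence on $X_A$.
Their limit $f\in C(X_A)$ equals $\alpha$ on $Y$, so $a-f$ vanishes on $\ell^2(Y)$.
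This subspace reduces every $S_i$ and is annihilated by none of them.
By the uniqueness theorem $\OA$ acts faithfully on it, and so $a=f$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
If a one-cocycle $v_t$ for $\rho^A$ commutes with $\DA$,
then $v_t=u_t^b$ for some $b\in C(X_A,\Z)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:masa}, $v_t\in\DA$, so the cocycle identity reads $v_{t+s}=v_tv_s$.
For each $x$, the character $t\mapsto v_t(x)$ equals $e^{\tpi tb(x)}$ for an
integer $b(x)$. The function $b$ is continuous because
$\chi_{b^{-1}(n)}=\int_\T e^{-\tpi nt}v_t\,dt$ belongs to $C(X_A)$ for every $n$.
\end{proof}

\section{Orbit equations and gauge actions}

We say that an operator $T$ on $\ell^2(X_A)$ \emph{lifts} a map $\tau:X_A\to X_A$
if $Te_x$ is a unit vector in $\C e_{\tau(x)}$ for every $x\in X_A$.
The next proposition turns an orbit equation into a property of a single operator.

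\begin{proposition}\label{prop:key}
For a continuous map $\tau:X_A\to X_A$ and $c\in C(X_A,\Z)$,
the following are equivalent.
\begin{enumerate}
\item There is $K\in\Zp$ such that $K+c\ge0$ and
$\sigma_A^K(\tau(x))=\sigma_A^{K+c(x)}(x)$ for all $x\in X_A$.
\item Some $T\in\OA$ lifts $\tau$ and satisfies $\rho^A_t(T)=Tu_t^{-c}$
for all $t\in\T$.
\end{enumerate}
If they hold, $T$ can be chosen so that $Te_x=e_{\tau(x)}$ for all $x$.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii).
Let $E_{\mu,\nu}$ be the set of $x$ for which $\mu$ is the prefix of $\tau(x)$ of
length $K$ and $\nu$ is the prefix of $x$ of length $K+c(x)$.
These prefixes are locally constant in $x$, so the nonempty sets $E_{\mu,\nu}$
form a finite clopen partition of $X_A$. Put
\[
T=\sum_{\mu,\nu}S_\mu S_\nu^*\chi_{E_{\mu,\nu}}\in\OA.
\]
For $x\in E_{\mu,\nu}$, condition (i) says that $x=\nu z$ and $\tau(x)=\mu z$
with the same $z$. Hence $Te_x=e_{\tau(x)}$.
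Since $|\mu|-|\nu|=-c$ on $E_{\mu,\nu}$, we also have $\rho^A_t(T)=Tu_t^{-c}$.

(ii) $\Rightarrow$ (i).
Choose a finite sum $P=\sum a_{\mu,\nu}S_\mu S_\nu^*$ with $\|P-T\|<1$,
and let $K$ be the largest length $|\mu|$ occurring in it.
As $\rho^A_t(T)u_t^c=T$, the operator
\[
Q=\int_\T\rho^A_t(P)u_t^c\,dt
\]
satisfies $\|Q-T\|\le\|P-T\|<1$.
Fix $x\in X_A$. Since $|\langle Te_x,e_{\tau(x)}\rangle|=1$, we get
\[
0\ne\langle Qe_x,e_{\tau(x)}\rangle
=\sum_{|\nu|-|\mu|=c(x)}a_{\mu,\nu}\langle S_\mu S_\nu^*e_x,e_{\tau(x)}\rangle.
\]
By \eqref{eq:coef}, some pair $(\mu,\nu)$ occurring in $P$ has $|\nu|-|\mu|=c(x)$,
$x=\nu z$ and $\tau(x)=\mu z$ for some $z$.
Then $K+c(x)=(K-|\mu|)+|\nu|\ge0$, and
\[
\sigma_A^K(\tau(x))=\sigma_A^{K-|\mu|}(z)=\sigma_A^{K+c(x)}(x).\qedhere
\]
\end{proof}

\section{Cocycle conjugacy}

Let $V_A=\sum_{i=1}^NS_i^*\in\OA$, so that $V_Ae_x=e_{\sigma_A(x)}$.
For $f\in C(X_A)$ we have
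\begin{equation}\label{eq:V}
fV_A=V_A(f\circ\sigma_A),\qquad V_A\chi_{U_i}=S_i^*,\qquad
\rho^A_t(V_A)=e^{-\tpi t}V_A.
\end{equation}
In particular, $\DA$ and $V_A$ generate $\OA$.

Given a homeomorphism $h:X_A\to X_B$ and $b\in C(X_B,\Z)$, we set
\begin{equation}\label{eq:data}
\tau=h\circ\sigma_A\circ h^{-1},\qquad c=1+b\circ\tau-b,\qquad b_1=-b\circ h.
\end{equation}
We will apply Proposition \ref{prop:key} on $X_B$ to this $\tau$ and $c$.
After the substitution $y=h(x)$, its condition (i) says that for some $K\in\Zp$
\begin{equation}\label{eq:K}
\sigma_B^K(h(\sigma_A(x)))=\sigma_B^{K+1+b_1(x)-b_1(\sigma_A(x))}(h(x)),
\qquad x\in X_A,
\end{equation}
with all exponents nonnegative.
To rewrite its condition (ii), note that any $T\in\OB$ lifting $\tau$ satisfies
$u_t^{-b}Tu_t^b=Tu_t^{b-b\circ\tau}$, as one sees on the vectors $e_y$.
Hence, for such $T$,
\begin{equation}\label{eq:iff}
\rho^B_t(T)=Tu_t^{-c}\quad\Longleftrightarrow\quad
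\Ad(u_t^b)(\rho^B_t(T))=e^{-\tpi t}T.
\end{equation}

\begin{proposition}\label{prop:forward}
Let $h:X_A\to X_B$ and $k_i,l_i,b_i$ $(i=1,2)$ satisfy
\eqref{eq:coe1}--\eqref{eq:scoe}, and put $b=-b_1\circ h^{-1}$.
Then \eqref{eq:cc} holds with $v_t=u_t^b$ for some isomorphism $\Phi:\OA\to\OB$.
\end{proposition}

\begin{proof}
Let $K=\max k_1$. Applying $\sigma_B^{K-k_1(x)}$ to \eqref{eq:coe1} gives \eqref{eq:K}.
So Proposition \ref{prop:key} provides $T\in\OB$ with $Te_y=e_{\tau(y)}$ and
$\rho^B_t(T)=Tu_t^{-c}$.
The unitary $W:\ell^2(X_A)\to\ell^2(X_B)$, $We_x=e_{h(x)}$, satisfies
\[
WV_AW^*=T,\qquad WfW^*=f\circ h^{-1}\quad(f\in\DA).
\]
Hence $W\OA W^*\subset\OB$, and the same argument for $h^{-1}$ gives
$W^*\OB W\subset\OA$.
Thus $\Phi=\Ad(W)$ is an isomorphism of $\OA$ onto $\OB$ with $\Phi(\DA)=\DB$.
The maps $\Phi\circ\rho^A_t$ and $\Ad(u_t^b)\circ\rho^B_t\circ\Phi$ agree on $\DA$.
They agree at $V_A$ by \eqref{eq:V} and \eqref{eq:iff}, so they are equal.
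\end{proof}

\begin{proposition}\label{prop:converse}
Let an isomorphism $\Phi:\OA\to\OB$ and a one-cocycle $v_t$ for $\rho^B$ satisfy
\eqref{eq:cc}. Let $h:X_A\to X_B$ be the homeomorphism, given by Gelfand duality,
with $\Phi(f)=f\circ h^{-1}$ for $f\in\DA$.
Then $v_t=u_t^b$ for some $b\in C(X_B,\Z)$, and \eqref{eq:coe1}--\eqref{eq:scoe}
hold with $k_1,k_2$ constant, $b_1=-b\circ h$ and $b_2=b$.
\end{proposition}

\begin{proof}
The gauge actions fix the diagonals pointwise, so \eqref{eq:cc} shows that $v_t$
commutes with $\DB$. By Lemma \ref{lem:cocycle}, $v_t=u_t^b$ with $b\in C(X_B,\Z)$.
Define $\tau,c,b_1$ by \eqref{eq:data}, and put $T=\Phi(V_A)$.
We apply $\Phi$ to the three identities in \eqref{eq:V}.

The first gives $gT=T(g\circ\tau)$ for $g\in C(X_B)$.
Thus $gTe_y=g(\tau(y))Te_y$, and $Te_y\in\C e_{\tau(y)}$ by \eqref{eq:eigen}.
If $h^{-1}(y)\in U_i$, the second gives $Te_y=\Phi(S_i^*)e_y$, so
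\[
\|Te_y\|^2=\langle\Phi(S_iS_i^*)e_y,e_y\rangle=\chi_{U_i}(h^{-1}(y))=1.
\]
Hence $T$ lifts $\tau$.
The third, together with \eqref{eq:cc} and \eqref{eq:iff}, gives
$\rho^B_t(T)=Tu_t^{-c}$.
Proposition \ref{prop:key} now yields \eqref{eq:K}.
This is \eqref{eq:coe1} with the continuous nonnegative functions
$k_1=K$ and $l_1=K+1+b_1-b_1\circ\sigma_A$.

Finally, $\Phi^{-1}(v_t^*)=u_t^{b_1}$, so \eqref{eq:cc} can be rewritten as
\[
\Phi^{-1}\circ\rho^B_t=\Ad(u_t^{b_1})\circ\rho^A_t\circ\Phi^{-1}.
\]
The same argument for $\Phi^{-1}$ and $h^{-1}$ gives \eqref{eq:coe2} with $k_2$
constant and $l_2-k_2=1+b_2-b_2\circ\sigma_B$, where $b_2=-b_1\circ h^{-1}=b$.
\end{proof}

Together, Propositions \ref{prop:forward} and \ref{prop:converse} prove
Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
The shifts $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are strongly continuous orbit
equivalent if and only if \eqref{eq:cc} holds for some isomorphism $\Phi:\OA\to\OB$
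and some one-cocycle $v_t$ for $\rho^B$.
\end{theorem}

\begin{remark}
The isomorphism in Proposition \ref{prop:converse} need not be $\Ad(W)$.
For instance, every gauge automorphism induces the identity map on $X_A$.
In \cite{MaMZ}, this discrepancy is handled by describing the automorphisms that fix
$\DA$ pointwise. Here it appears only in the phases
$\langle Te_y,e_{\tau(y)}\rangle$, and the proof never needs their values.

The case $b=0$ of the two propositions is Matsumoto's characterization of eventual
conjugacy, meaning $b_1=b_2=0$ in \eqref{eq:scoe}, by diagonal-preserving
conjugacy of the gauge actions (\cite[Corollary 3.5]{MaMZ}, see also \cite{CR}).
\end{remark}

\section{Two-sided conjugacy}

The maps $\varphi$ and $\psi$ below are those of \cite[Section 5]{MaJOT}.
There, a computation with iterates of $k_i$ and $l_i$ is needed to show that
$b_1+b_2\circ h$ is constant. Proposition \ref{prop:converse} makes it unnecessary.

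\begin{theorem}\label{thm:two}
If $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are strongly continuous orbit equivalent,
then $(\bar X_A,\bar\sigma_A)$ is topologically conjugate to $(\bar X_B,\bar\sigma_B)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:forward} and \ref{prop:converse}, we may assume that
$k_1,k_2$ are constant and $b_1+b_2\circ h=0$.
Take an integer $L\ge\max\{k_1,k_2\}+\max|b_1|$, and define continuous maps
\[
\varphi(x)=\sigma_B^{L+b_1(x)}(h(x)),\qquad
\psi(y)=\sigma_A^{L+b_2(y)}(h^{-1}(y)).
\]
Applying $\sigma_B^{L+b_1(\sigma_A(x))-k_1}$ to \eqref{eq:coe1} and using
\eqref{eq:scoe} gives $\varphi\circ\sigma_A=\sigma_B\circ\varphi$.
Likewise $\psi\circ\sigma_B=\sigma_A\circ\psi$. Therefore
\[
\psi(\varphi(x))=\sigma_A^{L+b_1(x)}(\psi(h(x)))
=\sigma_A^{2L+b_1(x)+b_2(h(x))}(x)=\sigma_A^{2L}(x),
\]
and symmetrically $\varphi\circ\psi=\sigma_B^{2L}$.
Since $\varphi$ intertwines the shifts, the rule
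$\bar\varphi(\bar x)_{[j,\infty)}=\varphi(\bar x_{[j,\infty)})$, $j\in\Z$,
defines a continuous map $\bar\varphi:\bar X_A\to\bar X_B$ that intertwines the
two-sided shifts. Define $\bar\psi$ from $\psi$ in the same way.
Then $\bar\psi\circ\bar\varphi=\bar\sigma_A^{2L}$ and
$\bar\varphi\circ\bar\psi=\bar\sigma_B^{2L}$ are homeomorphisms,
so $\bar\varphi$ is a topological conjugacy.
\end{proof}

\end{document}
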